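# Continuum-c.c. times c.c.c. can be continuum-c.c.: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shelah's theorem that, consistently, the product of a c.c.c. Boolean algebra and a $2^{\aleph_0}$-c.c. Boolean algebra is always $2^{\aleph_0}$-c.c. As in his theorem, the ground model has a Ramsey cardinal. Our model also satisfies the full Martin's Axiom.

## §0 Introduction

Todorčević asked whether there must be a c.c.c. forcing and a $2^{\aleph_0}$-c.c. forcing whose product has an antichain of size $2^{\aleph_0}$. Shelah [Sh:481, Theorem 1.4] showed that there need not be, even when the continuum is regular. He turns a Ramsey cardinal $\lambda$ into the continuum in such a way that, among any $\lambda$ nonzero elements of a $\lambda$-c.c. Boolean algebra, some $\aleph_1$ generate a proper filter. We reprove all clauses of that theorem from the same hypotheses, and replace its fragment of Martin's Axiom by the whole axiom.

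The plan of the forcing is Shelah's. We iterate c.c.c. forcings, and use a diamond to guess the algebra at a stage $\delta$ of cofinality $\aleph_1$. We take an $\omega_1$-sequence cofinal in $\delta$ from a homogeneous set, and consider the forcing made of its finite subsets with nonzero meet. The difficulty is to show that this forcing is c.c.c. at stage $\delta$.

Shelah's argument for this, the only earlier one we know, builds on [Sh:276], [Sh:288] and [Sh:289]. It uses three tools:

- iterations in which each iterand depends on a small set of coordinates;
- a system of elementary submodels, indexed by finite sets of indiscernibles, with coherent isomorphisms;
- an amalgamation, by cases, of conditions moved along these isomorphisms.

None of these is needed here. In Claim 1.3, which is the new step, we argue in the final extension and never mention a condition of the iteration. The Ramsey property shows that an uncountable antichain is controlled by a countable part of it. That countable part appears before stage $\delta$, and this contradicts the $\lambda$-c.c. The remaining ingredients are standard, including the colouring used in Claim 1.2.

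### Preliminaries

**0.A Notation.** Throughout, $\lambda$ is a Ramsey cardinal of the ground model $V$. That is, for every $c:[\lambda]^{<\omega}\to 2$ there is $H\in[\lambda]^\lambda$ such that $c$ is constant on each $[H]^n$. In particular $\lambda$ is strongly inaccessible. Let
$$E=\{\delta<\lambda:\operatorname{cf}(\delta)=\aleph_1\}.$$
Since $\lambda$ is inaccessible, $\diamondsuit_E$ can be stated as follows: there is $\langle A_\delta:\delta\in E\rangle$ such that $\{\delta\in E:A\cap V_\delta=A_\delta\}$ is stationary for every $A\subseteq V_\lambda$.

For sets of ordinals, $s<t$ means that each member of $s$ is below each member of $t$, and $\alpha<s$ means $\{\alpha\}<s$. The product $B_1\times B_2$ of Boolean algebras is their product as forcing notions, so it consists of the pairs of nonzero elements.

**0.B Iterations.** An *iteration* will mean a finite support iteration $\langle P_\alpha,\dot Q_\alpha:\alpha<\lambda\rangle$ of c.c.c. forcings whose underlying sets are ordinals below $\lambda$. Conditions are finite functions, and with the usual choice of names $P_\alpha\in V_\lambda$. We put $P=\bigcup_{\alpha<\lambda}P_\alpha$, let $G\subseteq P$ be generic, and write $G_\alpha=G\cap P_\alpha$. We use these textbook facts (see [Ku, Chapters VII and VIII]).

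1. $P$ is c.c.c. Hence it preserves cofinalities and stationary subsets of $\lambda$. Also, if $X\in V$, then every $f:X\to\omega_1$ in $V[G]$ is pointwise bounded by some $g:X\to\omega_1$ in $V$.
2. By counting names, $\lambda^{\aleph_1}=\lambda$ in $V[G]$, and $\lambda$ is strongly inaccessible in $V[G_\alpha]$ for each $\alpha<\lambda$.
3. Let $\delta\in E$, and let $d$ be a countable subset of $[\delta]^{<\omega}$ in $V[G_\delta]$. Then $d\in V[G_\alpha]$ and $d\subseteq[\alpha]^{<\omega}$ for all large enough $\alpha<\delta$, since a name for an enumeration of $d$ needs only countably many conditions.

## §1 Consistency of MA with "c.c.c. × $2^{\aleph_0}$-c.c. is $2^{\aleph_0}$-c.c."

**1.1 Definition.** Let $K\subseteq[\lambda]^{<\omega}$ be closed under subsets and contain all singletons.

1. An *antichain* of $K$ is a subset of $K$ in which any two distinct members $u,v$ satisfy $u\cup v\notin K$.
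2. $K$ is a *$\lambda$-c.c. family* if it has no antichain of size $\lambda$.
3. For $Z\subseteq\lambda$, let $K{\restriction}Z=K\cap[Z]^{<\omega}$. We regard this as a forcing notion in which larger sets are stronger. Thus $u$ and $v$ are compatible exactly when $u\cup v\in K$.

The next two claims hold for every iteration as in 0.B.

**1.2 Claim.** *In $V[G]$, let $\langle f_i:i<\lambda\rangle$ be a sequence of functions from $[\lambda]^{<\omega}$ to $\omega_1$. Then there is an unbounded $H\subseteq\lambda$ in $V$ with the following property: for every $i<\lambda$ there are $\beta<\lambda$ and $\eta<\omega_1$ such that $f_i(t)<\eta$ whenever $\beta<t\in[H]^{<\omega}$.*

*Proof.* By 0.B(1), applied to $(i,t)\mapsto f_i(t)$, we may assume that the sequence is in $V$. We work there.

A set of ordinals of size $2n+1$ can be written uniquely as $\{\alpha\}\cup s\cup t$ with $\alpha<s<t$ and $|s|=|t|=n$. Give it colour $0$ if $f_i(s)=f_i(t)$ for all $i<\alpha$. Give all other finite subsets of $\lambda$ colour $1$. Let $H\in[\lambda]^\lambda$ be homogeneous.

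Fix $n\ge1$ and $\alpha\in H$. There are fewer than $\lambda$ possible sequences $\langle f_i(s):i<\alpha\rangle$, so two sets $s<t$ in $[H]^n$ above $\alpha$ give the same sequence. Hence $[H]^{2n+1}$ has colour $0$.

Given $i$, take $\beta\in H$ above $i$. If $s,s'\in[H]^n$ lie above $\beta$, choose $t\in[H]^n$ above both. Then $f_i(s)=f_i(t)=f_i(s')$. So $f_i$ takes only countably many values on the finite subsets of $H$ above $\beta$. $\square_{1.2}$

**1.3 Claim.** *In $V[G]$, let $K$ be a $\lambda$-c.c. family. Then there is a club $C\subseteq\lambda$ with the following property. For every $\delta\in C\cap E$ there is a set $Z\subseteq\delta$ in $V$, of order type $\omega_1$, such that no uncountable antichain of $K{\restriction}Z$ belongs to $V[G_\delta]$.*

*Proof.* Work in $V[G]$. For a sequence $\bar u=\langle u_\xi:\xi<\omega_1\rangle$ of members of $K$ and for $t\in[\lambda]^{<\omega}$, let
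$$f_{\bar u}(t)=\min\{\xi<\omega_1:t\cup u_\xi\in K\},$$
with value $0$ if there is no such $\xi$. By 0.B(2) there are at most $\lambda$ of these functions. Let $H\in V$ be given for them by 1.2.

For $r\in[\lambda]^{<\omega}$ and $d\subseteq[\lambda]^{<\omega}$, put
$$W(r,d)=\{t\in[H]^{<\omega}:\ r\cup t\in K,\text{ and }t\cup u\notin K\text{ for all }u\in d\}.$$
There is an ordinal $h(r,d)<\lambda$ such that:

> $(*)$ If $s\in W(r,d)$ and $h(r,d)<s$, then for every $\beta<\lambda$ there is $t\in W(r,d)$ with $\beta<t$ and $r\cup s\cup t\in K$.

Indeed, suppose that no ordinal works. By recursion on $j<\lambda$, choose $s_j\in W(r,d)$ above $\sup_{i<j}\beta_i$, together with $\beta_j<\lambda$, so that no $t\in W(r,d)$ above $\beta_j$ satisfies $r\cup s_j\cup t\in K$. Each $r\cup s_j$ is in $K$, while $r\cup s_i\cup s_j\notin K$ for $i<j$. So $K$ has an antichain of size $\lambda$, which is impossible.

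Let $C$ be the set of limit ordinals $\delta<\lambda$ such that $\sup(H\cap\delta)=\delta$ and
$$h(r,d)<\delta\quad\text{whenever}\quad\alpha<\delta,\quad r\in[\alpha]^{<\omega},\quad d\subseteq[\alpha]^{<\omega},\quad d\in V[G_\alpha].$$
By 0.B(2), each $\alpha$ contributes fewer than $\lambda$ pairs $(r,d)$. Thus $C$ is a club.

Let $\delta\in C\cap E$. Choose in $V$ a cofinal set $Z\subseteq H\cap\delta$ of order type $\omega_1$. Suppose that $V[G_\delta]$ contains an uncountable antichain of $K{\restriction}Z$. Thinning it out in $V[G_\delta]$, we may list it without repetition as $\bar u=\langle u_\xi:\xi<\omega_1\rangle\in V[G_\delta]$, a $\Delta$-system with root $r$. By the choice of $H$ there are $\beta<\lambda$ and $\eta<\omega_1$ such that:

> $(**)$ If $\beta<t\in[H]^{<\omega}$ and $t\cup u_\xi\in K$ for some $\xi<\omega_1$, then $t\cup u_\zeta\in K$ for some $\zeta<\eta$.

Put $d=\{u_\zeta:\zeta<\eta\}$. By 0.B(3) and the definition of $C$, we have $h(r,d)<\delta$. Hence only countably many members of $Z$ are $\le h(r,d)$. The sets $u_\xi\setminus r$ are pairwise disjoint, so for some $\xi\ge\eta$ the set $s=u_\xi\setminus r$ lies above $h(r,d)$.

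We have $s\in W(r,d)$, because $r\cup s=u_\xi\in K$, and $s\cup u_\zeta=u_\xi\cup u_\zeta\notin K$ for $\zeta<\eta$. By $(*)$ there is $t\in W(r,d)$ above $\beta$ with $t\cup u_\xi\in K$. By $(**)$, $t\cup u\in K$ for some $u\in d$. This contradicts $t\in W(r,d)$. $\square_{1.3}$

**1.4 Theorem.** *Let $\lambda$ be a Ramsey cardinal and assume $\diamondsuit_E$. Then there is a forcing notion $P$ such that:*

*(a) $P$ is c.c.c., has cardinality $\lambda$, adds $\lambda$ reals and forces $2^{\aleph_0}=\lambda$.*

*(b) $P$ forces Martin's Axiom, for all c.c.c. forcings and all families of fewer than $\lambda$ dense sets.*

*(c) $P$ forces: if $B$ is a $\lambda$-c.c. Boolean algebra and $x_i\in B\setminus\{0\}$ for $i<\lambda$, then $\{x_i:i\in Y\}$ generates a proper filter for some $Y\in[\lambda]^{\aleph_1}$.*

*(d) $P$ forces: if the Boolean algebras $B_1$ and $B_2$ are c.c.c. and $\lambda$-c.c. respectively, then $B_1\times B_2$ is $\lambda$-c.c.*

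The statement in [Sh:481] has two further parameters $\mu\le\kappa<\lambda$. They serve only to restrict the forcings in (b), so the theorem above covers all their values.

*Proof.* Fix a diamond sequence $\langle A_\delta:\delta\in E\rangle$ as in 0.A. We define an iteration as in 0.B.

At successor stages we follow the Solovay–Tennenbaum bookkeeping [ST]. For each $\alpha<\lambda$, each nice $P_\alpha$-name for a partial order on an ordinal below $\lambda$ is considered at some later successor stage. We force with that order if it is c.c.c. at that stage.

At a stage $\delta\in E$, define in $V[G_\delta]$
$$K_\delta=\{u\in[\delta]^{<\omega}:(u,p)\in A_\delta\text{ for some }p\in G_\delta\}.$$
If some c.c.c. forcing of size at most $\aleph_1$ forces that there is an uncountable $Y\subseteq\delta$ with $[Y]^{<\omega}\subseteq K_\delta$, let $Q_\delta$ be such a forcing. In all remaining cases the iterand is trivial.

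*Clauses (a) and (b).* These follow as usual. We have $P\subseteq V_\lambda$, and Cohen forcing is used $\lambda$ times, so 0.B(1) and 0.B(2) give (a). For (b), by passing to an elementary suborder, it is enough to treat a c.c.c. order on an ordinal below $\lambda$, with fewer than $\lambda$ dense sets. The order and the dense sets lie in some $V[G_\alpha]$. The order is c.c.c. in every later intermediate model, since it is c.c.c. in $V[G]$. So the bookkeeping adds a filter meeting the dense sets.

*Clause (c).* In $V[G]$, given $B$ and $\langle x_i:i<\lambda\rangle$, let
$$K=\Big\{u\in[\lambda]^{<\omega}:\bigwedge_{i\in u}x_i\ne0\Big\}.$$
The members of an antichain of $K$ have pairwise disjoint nonzero meets, so $K$ is a $\lambda$-c.c. family. Let $C$ be the club from 1.3.

A nice name for $K$ gives a sequence $\langle I_u:u\in[\lambda]^{<\omega}\rangle\in V$ of countable subsets of $P$ such that $u\in K$ iff $I_u\cap G\neq\emptyset$. Put $A=\{(u,p):p\in I_u\}\subseteq V_\lambda$. For club many $\delta$ we have $I_u\subseteq P_\delta\cap V_\delta$ for all $u\in[\delta]^{<\omega}$. Since $P$ preserves stationary sets, there is such a $\delta$ in $C\cap E$ with $A\cap V_\delta=A_\delta$. For this $\delta$,
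$$K_\delta=K{\restriction}\delta.$$
Take $Z\subseteq\delta$ as in 1.3. Then $Q=K{\restriction}Z=K_\delta\cap[Z]^{<\omega}$ belongs to $V[G_\delta]$. In that model it is c.c.c. and has size $\aleph_1$.

Work in $V[G_\delta]$, and let $\dot Y$ name the union of the generic filter on $Q$. It is forced that $[\dot Y]^{<\omega}\subseteq K_\delta$. Moreover, some $q\in Q$ forces that $\dot Y$ is uncountable. Otherwise the c.c.c. would give a countable $Z_0\subseteq Z$ with $\Vdash_Q\dot Y\subseteq Z_0$, whereas for $\gamma\in Z\setminus Z_0$ the condition $\{\gamma\}$ forces $\gamma\in\dot Y$.

The extensions of $q$ therefore form a forcing of the kind sought at stage $\delta$. By the choice of $Q_\delta$, the model $V[G_{\delta+1}]$ contains a set $Y$ of size $\aleph_1$ with $[Y]^{<\omega}\subseteq K_\delta\subseteq K$. As $\aleph_1$ is preserved, $Y$ witnesses (c) in $V[G]$.

*Clause (d).* Let $(a_i,x_i)\in B_1\times B_2$ for $i<\lambda$. Apply (c) to the $x_i$ to get $Y$. Since $B_1$ is c.c.c., there are distinct $i,j\in Y$ with $a_i\wedge a_j\ne0$. Also $x_i\wedge x_j\ne0$, so $(a_i,x_i)$ and $(a_j,x_j)$ are compatible. $\square_{1.4}$

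As noted in [Sh:481], the diamond hypothesis adds no consistency strength.

**1.5 Corollary.** *If ZFC is consistent with a Ramsey cardinal, then ZFC is consistent with the conjunction of Martin's Axiom, "$2^{\aleph_0}$ is weakly inaccessible", and "the product of a c.c.c. Boolean algebra and a $2^{\aleph_0}$-c.c. Boolean algebra is always $2^{\aleph_0}$-c.c."*

*Proof.* By [GJ], if $\lambda$ is Ramsey, then there is a forcing extension in which $\lambda$ is Ramsey and remains so after a Cohen subset of $\lambda$ is added. Adding that subset forces $\diamondsuit_E$, by the usual density argument. Now apply 1.4. $\square_{1.5}$

**1.6 Discussion.** Beyond inaccessibility, the Ramsey property is used only in 1.2. Claim 1.3 puts no restriction on how an iterand depends on earlier coordinates, and this is why we obtain the full Martin's Axiom. After his theorem, Shelah indicates variants with weaker large cardinal hypotheses [Sh:481, 1.7–1.9]. We do not treat those here.
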